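# A short proof of the qualitative law of likelihood and likelihood principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayo-Wilson and Saraf proved versions of the law of likelihood and the likelihood principle in which probabilities are replaced by non-numerical comparisons. We give short proofs of both directly from their axioms. The first is a threshold argument. The second rests on one fact: proportional qualitative distributions are equal. We also show that the existence assumption used for the converses, in their proofs and in ours, does not follow from the axioms.

## 1. Background and contribution

Comparative conditional probability goes back to Koopman [5] and Luce [7]. Working with axioms from Krantz, Luce, Suppes and Tversky [6], Mayo-Wilson and Saraf [9] proved two main results.

- Their Theorem 1 characterizes, by comparisons of likelihoods, when all agents agree that evidence favors one hypothesis over another.
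- Their Theorem 2 characterizes, by mixtures and sufficient statistics, when two outcomes give every agent the same posterior.

The axioms do not guarantee a numerical representation, so the classical theorems cannot be invoked. A related preprint [8] gives a qualitative form of Birnbaum's theorem.

The proofs in [9] are the only earlier proofs of these two theorems known to me. After an appendix of technical lemmas, Theorem 1 is proved there through averaging lemmas, two propositions and an induction on the size of the hypotheses. Theorem 2 takes about a dozen intermediate results, including two inductions that build qualitative laws of total probability.

**What is new.** Our proofs need no law of total probability, because they never compute the normalizing constant in Bayes' formula. For Theorem 1 we use that constant only as a threshold. For Theorem 2 we use only that two such constants are comparable. Each theorem then rests on one short lemma.

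We also obtain three by-products:

- Theorem 2 holds for infinite outcome sets, and its converse needs fewer belief orders.
- Theorems 3 and 4 of [9] follow in a few lines (§6).
- Assumption 1 of [9], conjectured there to follow from the axioms, fails for a finite collection of experiments (§7).

The complete proofs of the two main theorems occupy §§3–5 and use no outside result.

Two devices are borrowed. Writing the multiplication axiom as a partial operation is standard in measurement theory [6] and for plausibility measures [2]. The statistic that merges just two outcomes is Birnbaum's [1].

## 2. Definitions and statements

### Conditional orders

Fix a family of sets, called *spaces*. An event is a subset of a specified space $\Delta$, and $AB$ means $A\cap B$.

A *conditional order* designates some events as *null* and totally preorders the symbols $A|B$, where $A,B$ lie in one space and $B$ is non-null. Symbols from different spaces are comparable. Write $p(A|B)$ for the equivalence class of $A|B$, and put $p(A)=p(A|\Delta)$. These *values* form a linearly ordered set. They are not numbers.

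Total preordering is Axiom 1 of [9]. The other axioms, with the same numbering, are as follows.

- **A2.** $\Delta$ is non-null, and $A$ is null iff $p(A)\le p(\emptyset)$.
- **A3.** Every $p(B|B)$ is the greatest value, written $1$.
- **A4.** $p(AB|B)=p(A|B)$.
- **A5.** Suppose $AB=\emptyset$ and $A'B'=\emptyset$. If $p(A|C)\le p(A'|C')$ and $p(B|C)\le p(B'|C')$, then $p(A\cup B|C)\le p(A'\cup B'|C')$. The conclusion is strict if either premise is.
- **A6.** Let $C\subseteq B\subseteq A$ and $C'\subseteq B'\subseteq A'$. Let $x',y'$ be $p(C'|B')$ and $p(B'|A')$, in either order. If $p(C|B)\le x'$ and $p(B|A)\le y'$, then $p(C|A)\le p(C'|A')$. The conclusion is strict if either premise is strict and $C$ is non-null.

We use A4, and the iteration of A5 over finite disjoint unions, without comment.

### Likelihoods and beliefs

Fix a set $\Theta$ of simple hypotheses and a collection of experiments, each with an outcome set $\Omega$. We identify $E\subseteq\Omega$ with $\Theta\times E$, identify $H\subseteq\Theta$ with $H\times\Omega$, and omit braces around singletons.

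We are given a *likelihood order*: a conditional order on the spaces $\{\theta\}\times\Omega$. Its values are written $\ell_\theta(E|F)$ and $\ell_\theta(E)$.

A *belief order* is a conditional order $p$ on the spaces $\Theta\times\Omega$ satisfying two more axioms.

- **A0.** If $\theta F$ and $\eta F'$ are non-null for $p$, then $p(E|\theta F)\le p(E'|\eta F')$ iff $\ell_\theta(E|F)\le\ell_\eta(E'|F')$.
- **A7.** The value $p(\theta)$ is the same in every experiment.

Each conditional order has a least value (§3), which we write as $0$. Two existence assumptions are made in [9].

**Assumption 1.** For each nonempty $H\subseteq\Theta$, some belief order has $p(H)=1$ and $p(\theta)>0$ for all $\theta\in H$.

**Assumption 2.** Any two experiments have a mixture, as defined below, in which they are equally likely to be performed.

### The law of likelihood

Let $H_1,H_2\subseteq\Theta$ be disjoint, finite and nonempty, and put $G=H_1\cup H_2$. A set $E$ of outcomes *favors* $H_1$ over $H_2$ if, in every belief order with $G$ non-null, $EG$ is non-null and
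$$p(H_1|EG)\ge p(H_1|G).\tag{1}$$

**Theorem 1.** Consider the conditions

- (i) $\ell_\theta(E)>0$ for all $\theta\in G$;
- (ii) $\ell_{\theta_1}(E)\ge\ell_{\theta_2}(E)$ for all $\theta_1\in H_1$ and $\theta_2\in H_2$.

(a) If (i) and (ii) hold, then $E$ favors $H_1$ over $H_2$. Moreover, (1) is strict in a given belief order iff (ii) is strict for some pair of hypotheses that are non-null in that order.

(b) Under Assumption 1, favoring implies (i) and (ii).

(c) Suppose $H_1=\{\theta_1\}$ and $H_2=\{\theta_2\}$. In every belief order with $\theta_1,\theta_2,EG$ non-null, the two sides of (1) compare exactly as $\ell_{\theta_1}(E)$ and $\ell_{\theta_2}(E)$ do.

Part (c) is the precise form of the assumption-free clause on simple hypotheses in [9]. Part (a) gives both readings of the strictness clause there. Namely, under Assumption 1, (1) is strict in some order iff (ii) is strict for some pair. Likewise, it is strict in all orders with $H_1,H_2$ non-null iff (ii) is strict for all pairs.

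### The likelihood principle

In a given belief order, write $X\approx Y$ if both events are null, or if both are non-null and $p(H|X)=p(H|Y)$ for all $H\subseteq\Theta$. This is *posterior equivalence*. It is an equivalence relation, and the two events may come from different experiments. For finite $\Theta$ it suffices, by A5, to check singletons $H$.

An outcome $x$ is *possible* if $\ell_\theta(x)>0$ for some $\theta$. A statistic on $\Omega$ is *sufficient* if each of its fibers $G$ satisfies two conditions:

1. For each $x\in G$, the value $\ell_\theta(x|G)$ is the same for all $\theta$ with $\ell_\theta(G)>0$.
2. If one outcome in $G$ is possible, then all are.

The second condition is stated in the appendix of [9], where null events are treated.

A *mixture* of experiments is an experiment whose outcome set is a disjoint union of copies of theirs. For each copy $S$, the value $\ell_\theta(S)$ must be positive and independent of $\theta$. Also $\ell_\theta(\bar\omega|S)=\ell_\theta(\omega)$, where $\bar\omega\in S$ is the copy of $\omega$.

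**Theorem 2.** Let $\Theta$ be finite, and let $\omega_1,\omega_2$ be outcomes of experiments $\mathbb E,\mathbb F$.

(a) If some mixture of $\mathbb E$ and $\mathbb F$ has a sufficient statistic $T$ with $T(\bar\omega_1)=T(\bar\omega_2)$, then $\omega_1\approx\omega_2$ in every belief order.

(b) Let $\mathcal B$ be a class of belief orders such that any two simple hypotheses, equal or distinct, are both non-null in some member. If $\omega_1\approx\omega_2$ in every member of $\mathcal B$, then every mixture has such a statistic.

This contains Theorem 2 of [9], which says that every mixture has such a statistic iff $\omega_1\approx\omega_2$ in all belief orders. Assumption 2 supplies the mixture in (a), and Assumption 1 lets us take $\mathcal B$ to be all belief orders in (b).

Finiteness of $\Theta$ and Assumption 1 are not repeated in the displayed statement in [9], but its proof uses both. See the appendix subsection "QLP: The Single Experiment Case", which assumes the former and invokes the latter twice.

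## 3. Arithmetic of values

The rules (N), (Z), (M) and (P) below hold in any conditional order.

**Normalization.** A *distribution* is a finite family $u_i=p(B_i|X)$, where the $B_i$ are disjoint and cover $X$.

> **(N)** If $u,v$ are distributions and $u_i\le v_i$ for all $i$, then $u=v$.

Otherwise A5 would give $1<1$.

Applied to two-term distributions, (N) shows that complementation reverses order: $p(A|B)\le p(C|D)$ iff $p(A^c|B)\ge p(C^c|D)$. Since $p(\Delta|B)$ is the greatest value, $p(\emptyset|B)$ is the least value $0$.

If $A\subseteq A'$, then A5 gives $p(A|C)\le p(A'|C)$, with equality iff $p(A'\setminus A|C)=0$. In particular, subsets and finite unions of null events are null.

**Zero.**

> **(Z)** For non-null $B$, we have $p(A|B)=0$ iff $AB$ is null.

Put $C=B\setminus A$. Then
$$p(A|B)=0\iff p(C|B)=p(B|B)\iff p(C)=p(B)\iff p(AB)=0.$$
The outer equivalences were just proved. For the middle one, apply A6 to the chains $C\subseteq B\subseteq\Delta$ and $B\subseteq B\subseteq\Delta$. Equality on the left gives equality on the right. If instead $p(C|B)<p(B|B)$, then $p(C)<p(B)$, by A6 when $C$ is non-null and by A2 when it is null.

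**Products.** Suppose $C\subseteq B\subseteq A$ with $B$ non-null. For $x=p(C|B)$ and $y=p(B|A)$, define
$$xy=yx=p(C|A).$$
By A6 this does not depend on the chain, so it is a partial operation on values. By (Z), such a product is $0$ iff a factor is $0$. We extend the notation by declaring that any product with a factor $0$ is $0$, even if the other factor is undefined.

> **(M)** Suppose $xy$ and $x'y'$ are defined and $x',y'>0$. If $x\le x'$ and $y\le y'$, at least one strictly, then $xy<x'y'$.

If $xy=0$, this holds because $x'y'>0$. Otherwise it is the strict clause of A6. In particular, positive factors can be cancelled.

For non-null $G$, the chain $ABG\subseteq BG\subseteq G$ gives the product rule:

> **(P)** $\quad p(AB|G)=p(A|BG)\,p(B|G).$

If $BG$ is null, both sides are $0$. Using (P) twice gives Bayes' formula for $B,X\subseteq G$:
$$p(X|G)\,p(B|X)=p(X|B)\,p(B|G).\tag{2}$$
We never use associativity or distributivity.

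Finally, in a belief order, (Z) and A0 give
$$\theta E\text{ is non-null}\iff\theta\text{ is non-null and }\ell_\theta(E)>0.\tag{3}$$

## 4. Proof of Theorem 1

**Lemma 1.** Let $X\subseteq G$ be non-null events, and partition $G$ into finitely many cells. Let $H$ be a union of cells and put $K=G\setminus H$. Suppose
$$p(X|B)\ge p(X|B')\quad\text{for all non-null cells }B\subseteq H,\ B'\subseteq K.$$
Then $p(H|X)\ge p(H|G)$, strictly iff one of the assumed inequalities is strict.

*Proof.* Say that $A$ *gains* if $p(A|X)>p(A|G)$, and *loses* if $p(A|X)<p(A|G)$. Null events do neither. By complementation, $H$ gains iff $K$ loses, and $H$ loses iff $K$ gains. So we may assume that $H$ and $K$ are non-null.

Put $t=p(X|G)>0$. By (2) and (M), a non-null cell $B$ gains iff $p(X|B)>t$, and loses iff $p(X|B)<t$. We add over cells using A5.

- If a cell of $K$ gains, then every non-null cell of $H$ gains. So $H$ gains.
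- If a cell of $H$ loses, then every non-null cell of $K$ loses. So $K$ loses and $H$ gains.
- Otherwise no cell of $H$ loses and no cell of $K$ gains, so $H$ does not lose. If moreover $p(X|B)>p(X|B')$ for some pair, one of these values differs from $t$. Then $B$ gains or $B'$ loses, and in either case $H$ gains.

Finally, if all the assumed inequalities are equalities, interchanging $H$ and $K$ shows that $H$ does not gain. ∎

*Proof of Theorem 1.* Use Lemma 1 with $X=EG$ and the cells $\theta\in G$. By A0, the values $p(X|\theta)$ on non-null cells compare as the likelihoods $\ell_\theta(E)$ do.

(a) If $G$ is non-null, then so is some $\theta\in G$. Hence $EG$ is non-null by (i) and (3). Apply the lemma with $H=H_1$.

(b) Assumption 1 gives an order concentrated on any chosen $\theta\in G$. In it $EG$ is non-null, hence so is $\theta E$, and (3) gives (i). If (ii) fails for a pair $\theta_1,\theta_2$, take an order concentrated on that pair with both non-null. The lemma with $H=H_2$ shows that $H_2$ gains. So $H_1$ loses, contrary to (1).

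(c) Apply the lemma, taking for $H$ a hypothesis whose likelihood is at least that of the other. ∎

## 5. Proof of Theorem 2

Throughout this section $\Theta$ is finite.

**Lemma 2 (proportional distributions are equal).** Let $u,v$ be distributions and let $a,b>0$. If $au_i$ and $bv_i$ are defined and equal for every $i$, then $u=v$.

*Proof.* By symmetry, assume $a\ge b$. If $u_i>v_i$, then $au_i>bv_i$ by (M). So $u_i\le v_i$ for every $i$, and (N) applies. ∎

We use the lemma in two forms.

> **(I)** Let $X\subseteq G$ be non-null, and partition $G$ into finitely many cells. If $p(X|B)$ has the same value $c$ for all non-null cells $B$, then $p(B|X)=p(B|G)$ for all cells.

Some $XB$ is non-null, so $c>0$. Formula (2) reads $p(X|G)\,p(B|X)=c\,p(B|G)$ for every cell, and Lemma 2 applies.

> **(II)** In a belief order, let $X\subseteq G$ and $Y\subseteq G'$, with $G,G'$ non-null. If $p(\theta X|G)=p(\theta Y|G')$ for all $\theta$, then $X\approx Y$.

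By (Z), $\theta X$ is null iff $\theta Y$ is. Hence $X$ is null iff $Y$ is. If neither is null, (P) gives $p(X|G)\,p(\theta|X)=p(Y|G')\,p(\theta|Y)$, and Lemma 2 applies.

*Proof of Theorem 2.*

**Step 1: an outcome is equivalent to its copy in a mixture.** Fix a belief order. Let $S$ be the copy of a component's outcome set, and let $\bar\omega\in S$.

By (3), $\theta S$ is non-null whenever $\theta$ is, so $S$ is non-null. By A0, $p(S|\theta)$ is the same for all non-null $\theta$. Thus (I) gives $p(\theta|S)=p(\theta)$. By (P), A0 and A7,
$$p(\theta\bar\omega|S)=p(\bar\omega|\theta S)\,p(\theta|S)=p(\omega|\theta)\,p(\theta)=p(\theta\omega).$$
So $\bar\omega\approx\omega$ by (II).

It remains to compare the two outcomes $x_1=\bar\omega_1$ and $x_2=\bar\omega_2$ within one mixture.

**Step 2: part (a).** Fix a belief order, and let $G$ be the fiber containing $x_1,x_2$. If $G$ is null, both outcomes are null and we are done.

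Otherwise some $\theta G$ is non-null. If neither $x_i$ is possible, both are null by (3). So, by sufficiency, we may assume that both are possible.

The constant $\ell_\theta(x_i|G)$ is then positive, by (Z) at a hypothesis under which $x_i$ has positive likelihood. By A0, $p(x_i|\theta G)$ is a positive constant on the non-null cells $\theta G$ of $G$. Thus $x_i$ is non-null, and (I) gives
$$p(\theta|x_1)=p(\theta|G)=p(\theta|x_2)\quad\text{for all }\theta.$$

**Step 3: part (b).** Let $T$ have the fiber $G=\{x_1,x_2\}$, with all other fibers singletons. Singleton fibers satisfy the definition of sufficiency by A3. So does $G$ if $\ell_\theta(G)=0$ for all $\theta$.

Otherwise take any $\theta,\eta$, possibly equal, with $\ell_\theta(G),\ell_\eta(G)>0$. Choose an order in $\mathcal B$ in which both are non-null. By (3), $\theta G$ and $\eta G$ are non-null. Since $x_1\approx x_2$, both outcomes are non-null, and hence possible.

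We have $p(\theta G|x_1)=p(\theta G|x_2)$. Apply (I) with $X=\theta G$, now using *the outcomes $x_1,x_2$ as the cells*. Do the same with $X=\eta G$. This gives
$$p(x_i|\theta G)=p(x_i|G)=p(x_i|\eta G).$$
By A0, $\ell_\theta(x_i|G)=\ell_\eta(x_i|G)$. So $T$ is sufficient. ∎

## 6. Two further theorems of [9]

For disjoint $H_1,H_2$ with union $G$, say that $E$ *supports* $H_1$ over $H_2$ at least as much as $F$ if
$$p(H_1|EG)\ge p(H_1|FG)$$
in every belief order in which the right side is defined. The support is *strict* if the inequality is strict in some order.

If $E\approx F$, then $EG$ is null iff $FG$ is. When they are non-null, the two sides above are equal: cancel $p(G|E)=p(G|F)$ in $p(H_1|E)=p(H_1|EG)\,p(G|E)$ and its analogue for $F$. Thus posterior equivalence implies equal support.

**Corollary 1** ([9, Theorem 4]). Let $\Theta$ be finite, and let $E,F$ and $C_\theta$ ($\theta\in\Theta$) be sets of outcomes. Suppose that, for some value $c>0$ and all $\theta$,
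$$\ell_\theta(E)=\ell_\theta(FC_\theta),\qquad \ell_\theta(F|C_\theta)=\ell_\theta(F),\qquad \ell_\theta(C_\theta)=c.$$
Then $E\approx F$ in every belief order.

*Proof.* Put $X=\bigcup_\theta\theta FC_\theta\subseteq F$. By (P), A0 and A7, $p(\theta E)=p(\theta X)$ for all $\theta$. So $E\approx X$ by (II). If $F$ is null, so is $X$, and we are done.

Suppose $F$ is non-null. Whenever $\theta F$ is non-null, (2) for the likelihood order gives $\ell_\theta(F)\,\ell_\theta(C_\theta|F)=\ell_\theta(F)\,c$. Hence $\ell_\theta(C_\theta|F)=c$. By A0, $p(X|\theta F)$ is a positive constant on the non-null cells $\theta F$. So $X$ is non-null, and $X\approx F$ by (I). ∎

**Corollary 2** ([9, Theorem 3]). There are two experiments with outcomes $e,f$ whose likelihoods are ordered identically, such that $e$ supports $\theta$ over $\eta$ strictly more than $f$ in the first, and the reverse holds in the second.

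*Proof.* Let $\Theta=\{\theta,\eta\}$. We use numerical likelihoods adapted from [9], on outcomes $e,f,g$. Under $\theta$ they are $(2,1,97)/100$ in both experiments. Under $\eta$ they are $(20,11,69)/100$ in the first and $(20,9,71)/100$ in the second. In both,
$$\ell_\theta(f)<\ell_\theta(e)<\ell_\eta(f)<\ell_\eta(e).$$

For $G=\{e,f\}$ we have $\ell_\theta(e|G)=2/3$. The value $\ell_\eta(e|G)$ is $20/31<2/3$ in the first experiment and $20/29>2/3$ in the second.

Suppose both hypotheses are non-null, as they are for the uniform numerical prior. Apply Lemma 1 to $X=e$ and to $X=f$, with cells $\theta G,\eta G$. In the first experiment this gives $p(\theta|e)>p(\theta|G)>p(\theta|f)$, and in the second it gives the reverse. If one hypothesis is null, the three values are equal. ∎

## 7. Assumption 1 does not follow from the axioms

This section is not needed for the proofs above. As [9] expressly permits, we take the orders to be defined on a fixed collection of experiments.

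The example breaks a tie in a numerical order, in the spirit of Kraft, Pratt and Seidenberg [4]. Kaplan and Fine [3] found an analogous failure of joint orders for unconditional comparative probability.

**Proposition.** There is a likelihood order on six finite experiments, with $\Theta=\{\theta,\eta\}$, for which no belief order makes both hypotheses non-null. For this order, Theorems 1(b) and 2(b) fail if their existence hypotheses are deleted.

*Construction.* For $ij\in\{12,23,13\}$, let $\mathbb E_{ij}$ have outcomes $i,j,*$ with probabilities
$$(i,\ j,\ N-i-j)/N,$$
where $N=10$ under $\theta$ and $N=100$ under $\eta$. Add three more experiments:

- a coin whose chance of heads is $1/3$ under $\theta$ and $2/3$ under $\eta$;
- an experiment with a single outcome $o$;
- the fair mixture of these two.

Let $P$ denote the resulting numerical conditional probabilities. Let $\ell$ equal $P$, with one change: in $\mathbb E_{13}$ under $\eta$, replace the conditional distribution $(\frac14,\frac34)$ on $\{1,3\}$ by $(\frac14+\varepsilon,\frac34-\varepsilon)$. Choose $\varepsilon>0$ so small that every strict comparison under $P$ survives. Order the symbols by $\ell$.

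*The axioms hold.* Each $\ell(\cdot|B)$ is a probability measure with support $B$, so A2–A5 hold.

Every chain satisfies the numerical identity $\ell(C|A)=\ell(C|B)\ell(B|A)$, except for
$$\{1\}\subset\{1,3\}\subset\Omega\quad\text{and}\quad\{3\}\subset\{1,3\}\subset\Omega$$
in the modified space. So A6 needs checking only when one of its two chains is exceptional. It is trivial if $C=\emptyset$, so assume $C\ne\emptyset$.

Its premises hold weakly for $P$. If one is strict for $P$, the conclusion is strict for $P$ and hence for $\ell$. Otherwise both chains have the same $P$-factors, namely $1/25$ and one of $1/4,\,3/4$.

The value $1/25$ occurs for only one nested pair, namely $\{1,3\}\subset\Omega$ in the modified space. Indeed, under $\theta$ and in the three added experiments, every positive value is at least $1/10$. In the $\mathbb E_{ij}$ under $\eta$, the only nonzero sum of integer weights divisible by $25$ is $100$, and the sum $4$ occurs only for $\{1,3\}$. Hence the two chains coincide, and both premises and the conclusion are identities.

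(In the crossed case of A6, [9] omits the proviso that $C$ be non-null. That version also holds here: its premise $\ell(C'|B')\ge\ell(B|A)>0$ makes the conclusion strict when $C=\emptyset$.)

*No belief order makes both hypotheses non-null.* Suppose one does. In $\mathbb E_{12}$, the conditional likelihoods given $\{1,2\}$ are the same under both hypotheses. So $1\approx2$ there, by (I). Likewise $2\approx3$ in $\mathbb E_{23}$.

Outcomes with the same numerical label have the same likelihoods in different experiments, so they are equivalent by (P) and (II). Hence $1\approx3$ in $\mathbb E_{13}$. The argument of Step 3 in §5 now gives
$$\tfrac14=\ell_\theta(1|\{1,3\})=\ell_\eta(1|\{1,3\})=\tfrac14+\varepsilon,$$
a contradiction.

*The converses fail.* Every belief order is concentrated on one hypothesis, so no outcome changes any belief about $\Theta$. Therefore heads favors $\theta$ over $\eta$, although it is less likely under $\theta$.

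Also, heads is posterior equivalent to $o$ in every belief order. But no sufficient statistic for the mixture merges them, because the ratio of their probabilities is $1/3$ under $\theta$ and $2/3$ under $\eta$. ∎

This collection contains the mixture needed for the two outcomes compared, but it is not closed under mixtures. I do not know whether Assumption 2, imposed on all pairs of experiments, implies Assumption 1.

## References

1. A. Birnbaum, On the foundations of statistical inference, *J. Amer. Statist. Assoc.* 57 (1962), 269–306.
2. J. Y. Halpern, Conditional plausibility measures and Bayesian networks, *J. Artificial Intelligence Res.* 14 (2001), 359–389. arXiv:cs/0005031.
3. M. Kaplan and T. L. Fine, Joint orders in comparative probability, *Ann. Probab.* 5 (1977), 161–179.
4. C. H. Kraft, J. W. Pratt and A. Seidenberg, Intuitive probability on finite sets, *Ann. Math. Statist.* 30 (1959), 408–419.
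5. B. O. Koopman, The axioms and algebra of intuitive probability, *Ann. of Math.* 41 (1940), 269–292.
6. D. H. Krantz, R. D. Luce, P. Suppes and A. Tversky, *Foundations of Measurement*, Vol. I, Academic Press, 1971.
7. R. D. Luce, On the numerical representation of qualitative conditional probability, *Ann. Math. Statist.* 39 (1968), 481–491.
8. C. Mayo-Wilson, A qualitative generalization of Birnbaum's theorem, preprint, University of Washington.
9. C. Mayo-Wilson and A. Saraf, Robust Bayesianism and Likelihoodism, arXiv:2009.03879. Theorem numbers refer to the version with this title.
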